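\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}

\newcommand{\bd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title{Curvature bounds for knotted submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Is every closed submanifold of $\R^n$ of codimension at least two isotopic to one in the unit ball whose curvature is bounded in terms of $n$ alone? This is the version for embeddings of Gromov's minimal curvature problem. We show that the answer is yes for knotted spheres, for orientable submanifolds of codimension two, and for submanifolds of dimension at most $n/2$. We show that in general it is no, in every codimension. Using thick triangulations, we also obtain a universal curvature bound for all closed embedded surfaces in complete hyperbolic 4-manifolds.
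\end{abstract}

\maketitle

\section{Introduction}

A knot confined to a bounded region can store its complexity in two ways. It can bend sharply, or it can bend gently and pass many times through nearly the same place. For curves in $\R^3$ the second way is always available, since by Alexander's theorem every link can be wound around a round circle. In higher dimensions, Gromov's minimal curvature problem \cite{Gromov} asks how small the curvature of an immersion into the unit ball can be, either for a given manifold or within a given regular homotopy class. Gromov obtains upper bounds which depend only on the dimensions; see \cite{Petrunin} and \cite{CL} for sharp results in high codimension. His immersions generally cross themselves. We consider the same problem for embeddings.\\

\noindent\textbf{Question.} Is every closed $m$-dimensional submanifold of $\R^n$ isotopic to a submanifold of the unit ball whose curvature is at most a constant $\omega(n)$?\\

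For hypersurfaces the answer is no. A solid bounded by a connected hypersurface of bounded curvature contains a ball of definite size \cite{Lagunov}, so the unit ball cannot hold many such solids. For $n\ge 2m+2$ the answer is yes by Gromov's work, because generic immersions are then embeddings and any two embeddings are isotopic. The question concerns the codimensions in between, where knotting occurs. We answer it with the following two theorems.

\begin{thm}\label{thm1}
For each $n$ there is a constant $\omega(n)$ with the following property. Let $X\subset\R^n$ be a closed submanifold of codimension at least two which has a normal vector field with finitely many zeros. Then $X$ is isotopic to a submanifold of the unit ball with curvature at most $\omega(n)$.
\end{thm}

The hypothesis holds if every component of $X$ is a homotopy sphere, since the complement of a point in a component is contractible. It holds if $X$ is orientable of codimension two, since the normal bundle is trivial. It holds if $n\ge 2m$, by general position. Thus a single bound covers all knots $S^m\subset\R^{m+2}$, and another covers all surfaces in $\R^4$. The hypothesis cannot be dropped.

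\begin{thm}\label{thm2}
For each $q\ge2$ there is an $m_0$ such that the following holds for all $m\ge m_0$. For every $\kappa>0$ there is a closed connected $m$-dimensional submanifold of $\R^{m+q}$ which is not isotopic to any submanifold of the unit ball with curvature at most $\kappa$.
\end{thm}

We do not determine the least possible $m_0$. By Theorem \ref{thm1} it is greater than $q$.

Breslin \cite{Breslin1} introduced a way of bounding the curvature of surfaces in hyperbolic 3-manifolds. He triangulates the manifold by simplices drawn from a compact family, puts the surface in normal position, and replaces its pieces by smooth models. We carry this out one dimension higher.

\begin{thm}\label{thm3}
There is a constant $\omega$ such that every closed surface embedded in a complete hyperbolic 4-manifold is isotopic to a surface with curvature at most $\omega$.
\end{thm}

These results go beyond earlier work in two directions. First, Theorems \ref{thm1} and \ref{thm3} preserve the isotopy class, and Theorem \ref{thm3} assumes nothing like $\pi_1$-injectivity. We have found no previous bound of this kind for knotted submanifolds other than curves. Second, Theorem \ref{thm2} exhibits an obstruction which has no counterpart for immersions. Note that we bound curvature and not thickness: different sheets are allowed to come arbitrarily close.

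Theorems \ref{thm1} and \ref{thm3} both come from a filling theorem for a half-space, Theorem \ref{thm4} below. It takes the place of the finite list of normal disks, since the part of a knotted surface inside a 4-simplex can be arbitrarily complicated. To prove it we gather the zeros of the normal field into stacks of parallel disks of finitely many types. We then flatten the rest of the submanifold, enlarge it, and wind it around a torus. Theorem \ref{thm2} uses finiteness in the opposite direction. Given a curvature bound, there are only finitely many ways in which a cycle in the submanifold can sit in a fixed triangulation, as far as a certain linking invariant can tell.

Section 2 collects definitions and lemmas, and Section 3 proves the filling theorem. Theorems \ref{thm1} and \ref{thm3} are deduced in Section 4, and Theorem \ref{thm2} is proved in Section 5.

\textbf{Acknowledgements.} The use of thick triangulations and compact families of model pieces is due to Breslin \cite{Breslin1}, \cite{Breslin2}. Enlarging a manifold and winding it around a torus is Gromov's device \cite{Gromov}, and the flattening is the compression theorem of Rourke and Sanderson \cite{RS}. Our normal position in dimension four resembles the bridge position of Meier and Zupan \cite{MZ}. The counting in Section 5 is modelled on Kneser--Haken finiteness, and the invariant used there is a classical difference class of sections (see \cite{Koschorke}).

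\section{Definitions and Lemmas}

All submanifolds and isotopies are smooth. We use the isotopy extension theorem, the uniqueness of collars, and the disk theorem \cite{Palais} freely. We write $B(r)$ for the closed ball of radius $r$ about the origin of $\R^n$.\\

\noindent\textbf{Definition.} The \textit{curvature} of a submanifold or immersion is the supremum of $|\mathrm{II}(v,v)|$ over unit tangent vectors $v$, where $\mathrm{II}$ is the second fundamental form. A local diffeomorphism $F$ is \textit{$A$-controlled} if $\|dF\|$, $\|(dF)^{-1}\|$ and $\|\nabla dF\|$ are at most $A$.\\

A fixed diffeomorphism is controlled on each compact set.

\begin{lemma}\label{lem1}
If $X$ has curvature at most $\kappa$ and $F$ is $A$-controlled, then $F(X)$ has curvature at most $A^3(\kappa+1)$.
\end{lemma}

\begin{proof}
The image of a unit speed geodesic of $X$ has speed at least $1/A$ and acceleration at most $A(\kappa+1)$. The normal part of the acceleration of any curve in $F(X)$ with velocity $v$ is $\mathrm{II}(v,v)$.
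\end{proof}

\noindent\textbf{Definition.} Let $n\ge3$. Write points of $\R^n$ as $x=(x',t)$ with $x'\in\R^{n-1}$, and call the $t$-direction \textit{vertical}. Let $H=\{x_1\ge0\}$ and $Z=\{|x'|\le3,\ |t|\le2\}$. For $R\ge4$ and $0<\eta<1/2$ let
\[
\Omega(R,\eta)=Z\cup\{|x'|\le R,\ |t|\le\eta\}.
\]

The next lemma packs a very large thin disk into a bounded region, leaving room for one thick spot.

\begin{lemma}\label{lem2}
There is a constant $A=A(n)$ such that for every $R\ge4$ there are $\eta>0$ and an $A$-controlled embedding $W:\Omega(R,\eta)\to B(A)$ which is the identity on $Z$.
\end{lemma}

\begin{proof}
Let $\Lambda=(10\Z)^{n-1}$. The torus $\R^{n-1}/\Lambda$ embeds in $\R^n$ as a two-sided hypersurface, so we can fix an embedding
\[
\iota:(\R^{n-1}/\Lambda)\times[-5,5]\to\R^n.
\]
After composing with a diffeomorphism of $\R^n$, we may assume that $\iota$ is the identity on $Z$. Fix a smooth function $\chi:\R^{n-1}\to[0,1]$ which is $1$ for $|x'|\le3$ and $0$ for $|x'|\ge4$. Choose a linear function $\ell$ with $\|\ell\|\le1/(2R)$ which vanishes at no nonzero point of $\Lambda$. Put
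\[
u(x')=\ell(x')(1-\chi(x'))+3\sum_{\lambda\in\Lambda\setminus0}\sgn(\ell(\lambda))\,\chi(x'-\lambda)
\]
and $W(x',t)=\iota(x',t+u(x'))$. The $C^2$ norm of $u$ on $\{|x'|\le R\}$ is bounded independently of $R$. Hence $W$ is uniformly controlled, its image is uniformly bounded, and it is the identity on $Z$.

To check injectivity, list the points over a given point of the torus as $y+\lambda$, taking $|y|\le4$ if possible. Then
\[
u(y+\lambda)-\ell(y+\lambda)=
\begin{cases}
3\chi(y)\sgn\ell(\lambda),&\lambda\ne0,\\
-\chi(y)\ell(y),&\lambda=0.
\end{cases}
\]
This is a nondecreasing function of $\ell(\lambda)$, because $|\ell(y)|\le1/2$ when $\chi(y)\neq0$. Therefore
\[
|u(y+\lambda)-u(y+\lambda')|\ge|\ell(\lambda-\lambda')|.
\]
Choose $\eta<1/2$ so that $2\eta<|\ell(\lambda)|$ for all nonzero $\lambda\in\Lambda$ of length at most $2R$. Then $W$ is injective on the thin part of $\Omega$. Finally, if $|y|\le3$, $\lambda\ne0$ and $|y+\lambda|\le R$, then $|u(y+\lambda)|\ge5/2>2+\eta$. So the other layers miss $Z$.
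\end{proof}

\begin{lemma}\label{lem3}
There is a constant $A=A(n)$ such that for every $R\ge4$ there are $\eta>0$ and an $A$-controlled embedding $F:\Omega(R,\eta)\cap H\to B(A)\cap H$ with these properties. It is the identity on $B(3/2)\cap H$. It sends points with $x_1>0$ to points with $x_1>0$, and points with $x_1\ge1/2$ to points with $x_1\ge1/A$.
\end{lemma}

\begin{proof}
Fix a smooth convex body $D\subset\Int Z\cap\{x_1\le0\}$ whose boundary contains $\bd H\cap B(7/4)$, and a point $z\in\bd D$ with $x_1<0$. The set $S^n\setminus(\Int D\cup z)$ is a smooth ball with a boundary point removed. By the disk theorem there is a diffeomorphism $J$ from it to $H$ which is the identity on $B(3/2)\cap H$. Put $F=J\circ W$.

Let $A_0$ be the constant of Lemma \ref{lem2}. Since $W$ is injective and fixes $Z$, it sends the points with $x_1\ge c$ into the compact set
\[
B(A_0)\setminus(\Int Z\cap\{x_1<c\}).
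\]
This set does not depend on $R$. For $c=0$ it lies in the domain of $J$, and for $c>0$ it is disjoint from $D$. All the assertions follow.
\end{proof}

Nearby sheets of an embedded submanifold need not be nearly parallel, but they cannot be too transverse.

\begin{lemma}\label{lem4}
For all $n$ and $\kappa$ there is a $\delta>0$ such that the following holds. Let $X\subset\R^n$ be a closed embedded submanifold of positive codimension with curvature at most $\kappa$. Let $\Pi_x$ be the orthogonal projection onto the normal space at $x$. Then
\[
|x-y|+\|\Pi_x\Pi_y\|\ge\delta\qquad\text{for all }x,y\in X.
\]
\end{lemma}

\begin{proof}
Otherwise there are submanifolds $X_k$ and points $x_k,y_k\in X_k$ for which the left side tends to zero. Translate $x_k$ to the origin. Through each of $x_k$ and $y_k$, the manifold $X_k$ contains the graph of a function of bounded $C^2$ norm over a tangent disk of definite radius. After passing to a subsequence, these two graphs converge in $C^1$. The limits pass through the origin and have orthogonal normal spaces there, so they meet transversely. For large $k$ the two graphs then also meet transversely. This is impossible in an embedded submanifold of positive codimension.
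\end{proof}

\noindent\textbf{Definition.} A \textit{track} is a finite collection of smoothly immersed compact arcs, which may overlap. A family of 1-manifolds $T_\epsilon$ \textit{collapses onto} a track $\tau$ if it is covered by arcs whose $C^2$ distance from subarcs of $\tau$ tends to zero with $\epsilon$. A \textit{tangle} in a hyperbolic tetrahedron is a properly embedded compact 1-manifold which, near its endpoints, consists of geodesic segments perpendicular to the faces at interior points. The \textit{center} of a face is its barycenter in the hyperboloid model.

\begin{lemma}\label{lem5}
Every hyperbolic tetrahedron $\sigma$ contains a track $\tau$, and has a neighborhood $N$ of its boundary, with the following properties. In $N$ the track consists of the four perpendiculars at the centers of the faces. Every tangle $T$ extends to an isotopy of tangles $T_\epsilon$, $0<\epsilon\le1$, with $T_1=T$, such that:
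\begin{enumerate}
\item the endpoints of $T_\epsilon$ are those of $T$, contracted by the factor $\epsilon$ toward the centers of their faces;
\item for small $\epsilon$, the set $T_\epsilon\cap N$ consists of perpendicular segments;
\item $T_\epsilon$ collapses onto $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Round off the edges of $\sigma$ and remove a boundary point, so as to identify it with $\{(x,y,t):t\ge0\}$. We can arrange that the four centers lie on the $x$-axis, that $(x,y)$ gives exponential coordinates near each center, and that the nearby perpendiculars start out vertical.

In the plane $y=0$ draw a vertical segment, the \textit{trunk}. Below it draw four arcs rising from the centers, and one arc with a single minimum, the \textit{cup}. Let all six upper ends merge smoothly into the bottom of the trunk. Above it draw an arc with a single maximum, the \textit{cap}, whose two ends merge smoothly into the top of the trunk. The arcs of $\tau$ are the four rising arcs, the cup and the cap, each continued through the trunk.

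Contract the endpoints of $T$ close to the centers and put $T$ in bridge position. It is then a braid with a trivial tangle below it and another above it. Two trivial tangles with the same numbers of through arcs and of cups differ by a braid, so we may choose the trivial tangles as we please.

For the lower one, take a copy of a rising arc for each endpoint, together with the required number of copies of the cup. Displace each copy in the $y$-direction into its own thin slab, letting $y$ vary monotonically along each cup. Just above the boundary, move the rising strands horizontally so that they begin as the perpendiculars at the prescribed endpoints. For the upper one, use copies of the cap in the same way. Place the braid in a thin tube about the trunk.

Each strand is now a path in $\tau$ plus a small horizontal displacement. Multiplying all displacements by a factor which tends to zero keeps the strands disjoint and gives the required family.
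\end{proof}

\section{Filling a half-space}

A \textit{normal field} is a section of the normal bundle. We need the following form of the compression theorem.\\

\noindent\textbf{Theorem A} (\cite{RS}) Let $X\subset\R^{n-1}\times\R$ be a compact submanifold of codimension at least two with a nowhere zero normal field $v$. There is an arbitrarily $C^0$-small isotopy of $X$ after which the vertical vector is nowhere tangent to $X$ and defines a normal field homotopic to the transport of $v$. If $v$ is already vertical over a neighborhood of a compact set in $\R^{n-1}$ containing the projection of $\bd X$, then the isotopy can be taken to be fixed over that set.\\

\noindent\textbf{Definition.} A closed submanifold $L\subset\bd H$ is \textit{$\kappa$-tame} if it lies in $B(\kappa)$, has curvature at most $\kappa$, and its tangent lines make an angle of at least $1/\kappa$ with the vertical. The empty set is tame. A compact submanifold $X\subset H$ is \textit{$C$-bounded} if it lies in $B(C)$, has curvature at most $C$, and meets $\{x_1\le1/C\}$ in $[0,1/C]\times\bd X$.

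\begin{thm}\label{thm4}
For all $n\ge3$ and $\kappa\ge1$ there is a constant $C$ with the following property. Let $X\subset H$ be a compact submanifold of codimension at least two which meets $\bd H$ transversely along $\bd X$. Suppose that $\bd X$ is $\kappa$-tame, and that the vertical normal field along $\bd X$ extends to a normal field on $X$ with finitely many zeros. Then $X$ is isotopic, with $\bd X$ fixed, to a $C$-bounded submanifold.
\end{thm}

\textit{Proof of Theorem \ref{thm4} when there are no zeros.} Put $L=\bd X$. By rescaling and changing $\kappa$, we may assume $L\subset B(1)$. Write $x=(s,y,t)$ with $s=x_1$. By a collar isotopy and Theorem A, we may assume that $X$ equals $[0,2]\times L$ in $\{s\le2\}$ and that the vertical projection $f:X\to\R^{n-1}$ is an immersion.

Choose $R\ge4$ so large that $Rf$ has curvature less than $1$. Choose functions $r\ge1$ and $0<h\le1$ on $[0,\infty)$, with first and second derivatives bounded by an absolute constant, such that
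\[
r=1\text{ on }[0,2],\quad r=R\text{ on }[R,\infty),\quad h=1\text{ on }[0,1],\quad h=\eta'\text{ on }[2,\infty).
\]
The small number $\eta'$ will be chosen shortly. Let $X_R$ be the union of
\[
X_{\rm near}=\{(s,r(s)y,h(s)t):0\le s\le R,\ (y,t)\in L\}
\]
and
\[
X_{\rm far}=\{(Rs,Ry,\eta't):(s,y,t)\in X,\ s\ge1\}.
\]
This is obtained from $X$ by reparametrizing $s$ and multiplying $y$ and $t$ by positive functions of $s$. So it is isotopic to $X$ with $L$ fixed.

\begin{claim}\label{claim1}
The curvature of $X_{\rm near}$ is bounded in terms of $\kappa$ alone.
\end{claim}

\begin{proof}
Let $s$ move with constant velocity $a$, and let $(y,t)$ move along a geodesic of $L$ with speed $b$. Tameness gives $|\dot y|\ge b\sin(1/\kappa)$. The first two components of the velocity of the corresponding curve in $X_{\rm near}$ are $a$ and $ar'y+r\dot y$. Since $|y|\le1$ and $r'$ is bounded, its speed is at least $c(|a|+rb)$, with $c=c(\kappa)>0$. Its acceleration is
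\[
(0,\ a^2r''y+2ar'\dot y+r\ddot y,\ a^2h''t+2ah'\dot t+h\ddot t).
\]
As $r\ge1$, this has norm at most $c'(\kappa)(|a|+rb)^2$.
\end{proof}

Choose $R'\ge4$ so that $|x'|\le R'$ on $X_R$; this does not involve $\eta'$. Let $\eta$ and $F$ be given by Lemma \ref{lem3} for $R'$. The part of $X_R$ with $s\le2$ lies in $Z$. As $\eta'\to0$, the rest of $X_R$ approaches the hyperplane $t=0$, and $X_{\rm far}$ converges smoothly to a part of the immersion $Rf$. So we can choose $\eta'$ such that $X_R\subset\Omega(R',\eta)$ and $X_{\rm far}$ has curvature at most $1$. By Claim \ref{claim1} and Lemmas \ref{lem1} and \ref{lem3}, the submanifold $F(X_R)$ is $C$-bounded for some $C=C(n,\kappa)$.

The domain of $F$ is star-shaped about the origin. Hence the maps $x\mapsto F(\lambda x)/\lambda$, for $0<\lambda\le1$, are embeddings of $X_R$ in $H$. They fix $[0,1/2]\times L$ and send interior points to interior points. For small $\lambda$ the map is the inclusion. Thus $F(X_R)$ is isotopic to $X$. \hfill$\Box$\\

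\textit{Proof of Theorem \ref{thm4} in general.} Let $m=\dim X$ and $q=n-m$. If $m\le1$ the zeros can be removed by general position, so assume $m\ge2$. The group $\pi_{m-1}(S^{q-1})$ is finitely generated \cite{Serre}, and it agrees with the set of free homotopy classes. Fix elements $\alpha_1,\dots,\alpha_p$ which generate it as a semigroup.

Near a zero, choose coordinates on $X$ and a trivialization of the normal bundle which together give the orientation of $\R^n$. On a small sphere about the zero, the field represents a sum of the $\alpha_k$. Change the field inside this sphere so that it has one zero for each summand. Each zero now has a \textit{type} $k$: on the boundary of a small framed disk about it, the field represents $\alpha_k$.

We next gather these disks into stacks. Fix $z\in\bd H$ with $|z|=\kappa+10$, and an $m$-plane in $\bd H$ through $z$. Let $D$ be the disk of radius $2$ about $z$ in this plane, and put $D_s=\{s\}\times D$. Give these disks a constant, positively oriented framing. Let $U$ be the product of $[0,4]$ with the ball of radius $2$ about $z$ in $\bd H$. Fix distinct numbers $s_1,\dots,s_p\in(1,2)$. To each zero of type $k$ assign a number $s$ very close to $s_k$, using different numbers for different zeros.

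\begin{claim}\label{claim2}
We can isotope $X$, fixing $\bd X$, so that it meets $U$ exactly in the assigned disks $D_s$. Moreover, the normal field has no zeros off the centers of these disks, and on the boundary of a disk of type $k$ it represents $\alpha_k$.
\end{claim}

\begin{proof}
The small framed disks extend to disjoint positively oriented $n$-balls. By the disk theorem, an isotopy supported in $\Int H$ carries them to the disks $D_s$, respecting framings. Since $m+1<n$, a further small isotopy makes the rest of $X$ disjoint from the segment $[0,4]\times\{z\}$. A thin tube about this segment then meets $X$ only in concentric subdisks of the $D_s$. Expand the tube radially until it becomes $U$.
\end{proof}

Let $Q\subset U$ be the product of $[0,3]$ with the unit ball about $z$ in $\bd H$. Round its corners so that the closure $H_0$ of $H\setminus Q$ is a smooth half-space. Leave unchanged the \textit{wall}, which is the product of $[1/2,5/2]$ with the unit sphere about $z$. Fix a diffeomorphism $\Phi:H_0\to H$ which is the identity on $B(\kappa+1)\cap H$, and which takes short segments perpendicular to the wall isometrically to segments perpendicular to $\bd H$.

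Let $\Sigma_s$ be the sphere in which $D_s$ meets the wall. The spheres $\Phi(\Sigma_{s_k})$, with the normal fields $\alpha_k$, form a fixed link of codimension $q$ in $\bd H=\R^{n-1}$. Apply Theorem A to this link. We obtain a diffeomorphism $\psi$ of $\bd H$, supported near the link, such that after replacing $\Phi$ by $(\mathrm{id}\times\psi)\circ\Phi$ the vertical vector is nowhere tangent to $\Phi(\Sigma_{s_k})$ and represents $\alpha_k$. The same is then true of $\Phi(\Sigma_s)$ for $s$ close to $s_k$. The map $\Phi$, and the required closeness, depend only on $m$, $n$ and $\kappa$.

The boundary of $\Phi(X\cap H_0)$ consists of $\bd X$ and the spheres $\Phi(\Sigma_s)$. It is $\kappa'$-tame for some $\kappa'=\kappa'(n,\kappa)$, however many spheres there are. Its vertical field extends over $\Phi(X\cap H_0)$ without zeros. By the first case we can make this submanifold $C'$-bounded. Now apply $\Phi^{-1}$, which is controlled on $B(C')\cap H$, and put back the flat disks $D_s\cap Q$. The pieces join smoothly because both are perpendicular to the wall near it. The result is isotopic to $X$, and it is $C$-bounded for some $C=C(n,\kappa)$. \hfill$\Box$

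\section{Obtaining curvature bounds}

\textit{Proof of Theorem \ref{thm1}.} Finite sets are trivial to handle, so assume $n\ge3$. Translate $X$ into $\Int H$ and apply Theorem \ref{thm4} with empty boundary. This puts $X$ in $B(C)$ with curvature at most $C$. Scaling by $1/C$ puts it in the unit ball with curvature at most $C^2$. \hfill$\Box$\\

We turn to hyperbolic manifolds. The \textit{$\mu$-thick part} is the set of points where the injectivity radius is at least $\mu/2$.\\

\noindent\textbf{Theorem B} (\cite{Breslin2}) Given $n$ and a Margulis constant $\mu$, there is an $L$ such that every complete hyperbolic $n$-manifold has a geodesic triangulation in which each simplex contained in the $\mu$-thick part is $L$-bilipschitz diffeomorphic to the standard Euclidean simplex.\\

These are Delaunay triangulations of sets which are dense on a scale much smaller than $\mu$, and their simplices have diameter less than $\mu$. Fix $\mu$ so that $8\mu$ is a Margulis constant in dimension four. Call a simplex \textit{thick} if it satisfies the bilipschitz bound. Up to isometry, the thick 4-simplices and their faces lie in a compact family of nondegenerate simplices.\\

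\noindent\textbf{\textit{Model pieces.}} For a simplex $\sigma$ in hyperbolic space, let $\pi_\sigma$ be the orthogonal projection to the totally geodesic subspace it spans. If $\rho$ is a face of $\sigma$, then $\pi_\rho=\pi_\rho\circ\pi_\sigma$. So if $T$ is a tangle in a tetrahedron $\sigma$, the surface $\pi_\sigma^{-1}(T)$ lies, near a triangle $\rho$, in the totally geodesic planes $\pi_\rho^{-1}(T\cap\rho)$. It follows that tangles with matching endpoints in the tetrahedra of a geodesic triangulation determine a smooth surface near the 3-skeleton. We call it their \textit{perpendicular extension}.

Choose a track $\tau_\sigma$ in each tetrahedral face $\sigma$ of a thick 4-simplex, as in Lemma \ref{lem5}. For a thick 4-simplex $\Delta$, with tracks on its five facets, make three further choices.

First, choose a vector field $V$ near $\bd\Delta$ which points strictly inward along every facet. Require that it be tangent to the fibers of $\pi_\rho$ on a small ball about the center of each triangle $\rho$. Require also that it be tangent to the fibers of $\pi_\sigma$ near the part of $\tau_\sigma$ outside the concentric balls of half the radius. These conditions are convex and can be met locally; where both apply, the inward normal to $\sigma$ satisfies them. So a partition of unity gives $V$. It is tangent to the perpendicular extension of any tangles as in Lemma \ref{lem5}, once $\epsilon$ is small.

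Second, choose a smooth ball $\Delta'\subset\Int\Delta$ whose boundary is transverse to $V$. We take it so close to $\bd\Delta$ that trajectories starting near the tracks stay in the above neighborhoods until some time after they enter $\Delta'$. In the Klein model, a set on which the product of the barycentric coordinates is at least a small constant will do. The perpendicular extension of the five tracks meets $\bd\Delta'$ in a track $\tau_\Delta$.

Third, choose a diffeomorphism $\Phi_\Delta$ to $H\subset\R^4$ from $\Delta'$ minus a boundary point not on $\tau_\Delta$. Near $\tau_\Delta$ we require it to take $V$ to $\bd/\bd x_1$. The tangent directions of $\Phi_\Delta(\tau_\Delta)$ form a compact set of measure zero in $S^2$. After a rotation of $\bd H$, we may therefore assume that none of them is vertical.

Each of these choices, including that of the tracks, can be made to vary continuously in the $C^\infty$ topology as the simplex varies in a small neighborhood. By compactness we can draw all of them from finitely many compact families. Hence there is a universal $\kappa$ such that any family of links collapsing onto $\tau_\Delta$ is eventually carried by $\Phi_\Delta$ to $\kappa$-tame links. Also, for each $C$, the maps $\Phi_\Delta^{-1}$ are uniformly controlled on $B(C)\cap H$.\\

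\textit{Proof of Theorem \ref{thm3}.} Let $S$ be a closed surface in a complete hyperbolic 4-manifold $M$. By the Margulis lemma, each component of the $8\mu$-thin part is swept out by geodesics running away from a short closed geodesic or from a cusp. The injectivity radius increases along these geodesics until they leave the component. By general position $S$ misses the short closed geodesics. Flowing outward then carries $S$ into the $4\mu$-thick part. Take a triangulation from Theorem B. Every simplex which meets $S$ lies in the $\mu$-thick part, and so is thick.

Make $S$ transverse to the triangulation. It then misses the 1-skeleton and meets the triangles in finitely many points. Straighten it near these points so that it lies in fibers of the projections $\pi_\rho$. Now $S$ meets each tetrahedron in a tangle.

Apply Lemma \ref{lem5} to all these tangles, with a common small $\epsilon$. The isotopies agree on the triangles and keep the ends perpendicular, so they extend to an isotopy of $M$ preserving each simplex. By uniqueness of tubular neighborhoods, we can then make $S$ agree near the 3-skeleton with the perpendicular extension of its tangles. In each 4-simplex $\Delta$, push along the trajectories of $V$ until this agreement holds on all of $\Delta\setminus\Delta'$ and on a collar of $\bd\Delta'$.

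Outside the balls $\Delta'$, the surface now consists of totally geodesic pieces and of pieces which, in Fermi coordinates about a tetrahedron, are products of a tangle with an interval. For small $\epsilon$ the tangles have universally bounded curvature. By Lemma \ref{lem1}, so does this part of $S$.

Inside $\Delta'$, consider the surface $\Phi_\Delta(S\cap\Delta')\subset H$. For small $\epsilon$ its boundary is $\kappa$-tame. Its normal bundle has rank two, so a generic extension of the vertical field has finitely many zeros. Theorem \ref{thm4} makes it $C$-bounded for a universal $C$. Its image under $\Phi_\Delta^{-1}$ has universally bounded curvature. This image is tangent to $V$ near $\bd\Delta'$, so it joins the outside part smoothly. Doing this in every 4-simplex proves the theorem. \hfill$\Box$

\section{Submanifolds with no curvature bound}

Fix $q\ge2$. Let $h^*$ be integral cohomology if $q$ is odd, and complex $K$-theory if $q$ is even. Thus oriented bundles in the first case, and complex bundles in the second, have Thom classes and Euler classes $e(\cdot)$ in $h^*$.\\

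\noindent\textbf{Definition.} A real vector bundle $\xi$ of rank $q$ over a finite complex $P$ is \textit{realizable} if its classifying map, followed by the zero section into the Thom space $MO(q)$, is null-homotopic.\\

A bundle with a nowhere zero section is realizable, since we can push along the section to the point at infinity. So is a bundle with $w_q=0$ over a $q$-dimensional complex. Indeed, $MO(q)$ is $(q-1)$-connected and $\pi_q(MO(q))=\Z/2$ is detected by the Thom class \cite{Thom}.

\begin{lemma}\label{lem6}
If $\xi$ is realizable, then for all large $N$ there is a closed submanifold of codimension $q$ in $\R^N$ which contains $P$ as a subpolyhedron of lower dimension, and whose normal bundle restricts to $\xi$.
\end{lemma}

\begin{proof}
Embed $P$ in some $\R^a$. Extend $\xi$ over a neighborhood $O$ of $P$, as a smooth subbundle of $O\times\R^b$ with $b$ large. Fiberwise orthogonal projection to $\xi$ defines a map from $O\times\R^b$ to the universal bundle. It is transverse to the zero section, and it sends $P\times0$ into the zero section by the classifying map. On a compact regular neighborhood of $P\times0$, it is null-homotopic as a map to $MO(q)$. Hence it extends over $\R^{a+b}$, with value the point at infinity outside a compact set. Make the extension transverse to the zero section without changing it near $P\times0$, and take the preimage.
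\end{proof}

\begin{lemma}\label{lem7}
There are realizable bundles $\xi_1\to P_1$ and $\xi_2\to P_2$ of rank $q$, with $P_2$ a closed manifold, such that the bundle $E=\operatorname{Hom}(\xi_1,\xi_2)$ over $P_1\times P_2$ has a Thom class in $h^*$ and $e(E)\ne0$.
\end{lemma}

\begin{proof}
In both cases $P_1$ will be connected and $q$-dimensional, with $w_q(\xi_1)=0$, and $\xi_2$ will be $\R\oplus\zeta$. So both bundles are realizable, and $E\cong\xi_1\oplus(\xi_1\otimes\zeta)$. Since $e(\xi_1)$ lies in the top skeletal filtration of $h^*(P_1)$, we will have
\[
e(E)=e(\xi_1)\times e\big((\xi_1\otimes\zeta)|_{\mathrm{pt}\times P_2}\big).
\]
Put $a=q(q-1)/2$.

Suppose $q$ is odd. The universal Euler class is nonzero on the $q$-skeleton $P_0$ of $BSO(q)$, which we take to be finite. Let $c$ be a cellular cocycle representing it. Form $P_1$ from the $(q-1)$-skeleton by attaching each $q$-cell along its old attaching map precomposed with a map of degree two. There is a map $P_1\to P_0$ of degree two on each $q$-cell. Let $\xi_1$ be the pullback of the universal bundle. Its Euler class is represented by $2c$, so $w_q(\xi_1)=0$. The coboundary operator into degree $q$ has also been doubled, so $2c$ is not a coboundary and $e(\xi_1)\ne0$. Let $P_2=\mathbb{CP}^a$, and let $\zeta$ be the sum of $(q-1)/2$ copies of the tautological line bundle. The second factor in the formula generates $H^{2a}(\mathbb{CP}^a)$, so $e(E)\ne0$.

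Suppose $q$ is even. Let $P_1=S^q$. By Bott periodicity there is a complex bundle $\xi_1$ of complex rank $q/2$ over it whose top Chern number $c$ is nonzero, and we may take $c$ to be even. The Chern character shows that $e(\xi_1)$ is $\pm c$ times the Bott class. Let $P_2=\mathbb{RP}^{2k}$, and let $\zeta$ be the sum of $q-1$ copies of the tautological real line bundle. If $\lambda$ is the complexification of that line bundle, the second factor in the formula is
\[
(1-\lambda)^a=2^{a-1}(1-\lambda).
\]
The class $1-\lambda$ has order $2^k$ \cite[Theorem 7.3]{Adams}. Thus $e(E)\ne0$ once $2^k>2^{a-1}|c|$.
\end{proof}

\noindent\textbf{Definition.} Let $E$ be a bundle with a Thom class in $h^*$ over a finite complex $Y$, and fix a unit vector $v\in\R^n$. The sphere bundle of $\R^n\oplus E$ is the fiberwise one-point compactification of $v^\perp\oplus E$, with origin $(v,0)$. It therefore carries a Thom class. For a nowhere zero section $s$ of $\R^n\oplus E$, let $\theta(s)\in h^*(Y)$ be the pullback of this class by $s/|s|$.\\

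The class $\theta(s)$ is natural and homotopy invariant. Suppose that $s=(d,w)$ and that $d$ itself is nowhere zero. Then $s$ is homotopic to $(d,0)$, and so
\begin{equation}\label{eq}
\theta(s)=\pm[d]\cdot e(E).
\end{equation}
Here $[d]$ is the pullback by $d/|d|$ of the generator of $\tilde h^{n-1}(S^{n-1})$.\\

\textit{Proof of Theorem \ref{thm2}.} Take $\xi_1$, $\xi_2$ and $E$ from Lemma \ref{lem7}. By Lemma \ref{lem6}, for every large $n$ we can write $n=n_1+n_2-1$ and find closed submanifolds $M_i\subset\R^{n_i}$ of codimension $q$ which contain $P_i$, with normal bundle $\xi_i$ along $P_i$.

Put $a_i=n-n_i$, so that $a_1+a_2=n-1$. Choose round spheres $S^{a_1}$ and $S^{a_2}$ in $\R^n$ with linking number one, and disjoint tubular neighborhoods $S^{a_i}\times\R^{n_i}$. These contain the submanifolds $S^{a_i}\times M_i$, and inside them the complexes
\[
K_i=S^{a_i}\times P_i.
\]
The difference map $d:K_1\times K_2\to\R^n\setminus0$ is homotopic to one which factors through the difference map of the two spheres. So $[d]$ is, up to sign, the product of the generators of the two spheres. By the suspension isomorphism and Lemma \ref{lem7}, the class
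\[
\Theta=[d]\cdot e(E)\in h^*(K_1\times K_2)
\]
is nonzero. It lies in a finitely generated abelian group, so we can fix an integer $N$ by which it is not divisible.

Place $k$ copies of $(S^{a_1}\times M_1)\cup(S^{a_2}\times M_2)$ in disjoint round balls. Join all the components by thin tubes, attached away from the copies of $K_1$ and $K_2$. This gives a closed connected submanifold $X(k)$ of codimension $q$. Suppose that $X(k)$ is isotopic to a submanifold $X\subset B(1)$ with curvature at most $\kappa$. We will bound $k$ in terms of $\kappa$.

Let $G$ be the compact manifold of triples $(x,p,\phi)$, where $x\in B(1)$, $p\in P_2$, and $\phi:(\xi_2)_p\to\R^n$ is a linear isometric embedding. Take $\delta$ from Lemma \ref{lem4}. Fix a triangulation of $G$ so fine that both $x$ and the projection $\phi\phi^*$ vary by less than $\delta/4$ on each simplex. This triangulation depends on $\kappa$, but not on $k$ or $X$.

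The $j$-th copy of $K_2$ in $X$, together with its normal spaces, defines a map $g_j:K_2\to G$ covering the projection to $P_2$. Let $G_j$ be the union of the closed simplices which meet its image. There are finitely many subcomplexes $G'$ of $G$. For each of them, the group of stable homotopy classes of maps $(K_2)_+\to G'_+$ is finitely generated \cite{Serre}, and hence finite modulo $N$. So if $k$ exceeds a bound depending only on $\kappa$ and the fixed data, there are $i\ne j$ such that $G_i=G_j=G'$ and the stable classes of $g_i$ and $g_j$ agree modulo $N$.

Let $x_i:K_1\to X$ be the $i$-th copy of $K_1$. Let $\phi_i:\xi_1\to\R^n$ identify $\xi_1$ isometrically with the normal spaces of $X$ along it. Over $K_1\times G'$, define a section of $\R^n\oplus E$ by
\[
s\big(z,(x,p,\phi)\big)=\big(x_i(z)-x,\ \phi^*\phi_i(z)\big).
\]

\begin{claim}\label{claim3}
The section $s$ is nowhere zero.
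\end{claim}

\begin{proof}
The operator norm of $\phi^*\phi_i(z)$ is the norm of the product of the orthogonal projections onto the images of $\phi$ and $\phi_i(z)$. By Lemma \ref{lem4}, the sum of the norms of the two components of $s$ is at least $\delta$ on $K_1\times g_i(K_2)$. Every point of $G'$ lies in a simplex meeting $g_i(K_2)$. So the sum is at least $\delta/2$ everywhere.
\end{proof}

We thus have a class $\theta(s)\in h^*(K_1\times G')$. Pull it back by $1\times g_i$ and by $1\times g_j$. In both cases the first component of the section becomes the difference map of two disjoint subsets of $X$, so (\ref{eq}) applies. The homotopy class of this difference map is unchanged by isotopy. For $g_i$ the two subsets come from the same copy, and for $g_j$ they come from disjoint round balls. Therefore
\[
(1\times g_i)^*\theta(s)=\pm\Theta,\qquad(1\times g_j)^*\theta(s)=0.
\]
But $(1\times g)^*\theta(s)$ depends additively on the stable class of $g$. The difference of these two pullbacks is therefore divisible by $N$, contrary to the choice of $N$.

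Hence, for large $k$, the submanifold $X(k)$ is not isotopic to any submanifold of the unit ball with curvature at most $\kappa$. \hfill$\Box$

\end{document}
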